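\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\oT}{\overline{\Theta}}

\title[Nonsymmetric spirals with any number of branches]{A short existence proof for nonsymmetric logarithmic spiral vortex sheets with any number of branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

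\begin{document}

\begin{abstract}
We study self-similar vortex sheets of the 2D Euler equations made of $M$ logarithmic spirals. Cie\'slak, Kokocki and O\.za\'nski proved existence and local uniqueness of such sheets with angles close to $kn\pi/M$, $k=0,\ldots,M-1$, where $n\in\{1,2\}$ and $M\in\{2,3,5,7,9\}$. We give a short proof of their theorem, valid for every $M\geq2$. It rests on rewriting the algebraic system for the parameters so that each equation involves only two neighbouring branches. No determinant or eigenvalue has to be computed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A self-similar logarithmic spiral vortex sheet with $M$ branches is given by the curves $Z_m$ and the circulations $\Gamma_m$,
\begin{equation}\label{spirals}
Z_m(\theta,t)=t^\mu\ee^{a(\theta-\theta_m)}\ee^{i\theta},\qquad
\Gamma_m(\theta,t)=g_mt^{2\mu-1}\ee^{2a(\theta-\theta_m)},\qquad \theta\in\R,\ t>0,
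\end{equation}
for $m=0,\ldots,M-1$. Its parameters are $a>0$, $\mu\in\R$, nonzero real weights $g=(g_0,\ldots,g_{M-1})$, and angles $\Theta=(\theta_1,\ldots,\theta_{M-1})$ with
\begin{equation}\label{order}
0=\theta_0<\theta_1<\ldots<\theta_{M-1}<2\pi .
\end{equation}
Put
\[
A\coloneqq-\frac{2ai}{a+i}=-\frac{2a(1+ai)}{1+a^2},\qquad
\A_{mk}\coloneqq\ee^{A(\theta_k-\theta_m)}
\begin{cases}
\ee^{\pi A}&\text{if }k<m,\\
\cosh(\pi A)&\text{if }k=m,\\
\ee^{-\pi A}&\text{if }k>m.
\end{cases}
\]
The velocity field of the sheet is $v(z,t)=t^{\mu-1}w(z/t^\mu)$, where
\[
w(r\ee^{i\theta})\coloneqq\ee^{i\theta}\sum_{k=0}^{M-1}\frac{2ag_k}{r(a-i)}
\left(r^{\frac{2a}{a+i}}\ee^{A(\theta_k-\theta)}\frac{\ee^{2\pi J_kA}}{1-\ee^{2\pi A}}\right)^{*},
\]
the star denotes complex conjugation, and $J_k$ is the least integer $j$ with $a(2\pi j+\theta_k-\theta)+\ln r>0$. Cie\'slak, Kokocki and O\.za\'nski \cite[Theorems~1.3 and~1.8]{cko1} proved that the vorticity of $v$ is the sheet \eqref{spirals}, and that $v$ is a weak solution of the incompressible Euler equations on $\R^2\times(0,\infty)$ if and only if
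\begin{equation}\label{system}
\sum_{k=0}^{M-1}\A_{mk}g_k=\lambda\sinh(\pi A)\qquad\text{for }m=0,\ldots,M-1,
\end{equation}
where
\begin{equation}\label{lambda}
\lambda=-\frac{1+a^2-2\mu(1-ai)}{2a^2}.
\end{equation}
We use this characterization only to interpret solutions of \eqref{system}--\eqref{lambda} as flows.

The classical solutions are the spiral of Prandtl \cite{prandtl}, with $M=1$, and the symmetric spirals of Alexander \cite{alexander}, with equal weights and $\theta_k=2k\pi/M$. Elling and Gnann \cite{eg} obtained \eqref{system} from the Birkhoff--Rott equation, under additional compatibility conditions, and found nonsymmetric solutions numerically. Existence of nonsymmetric solutions was proved by Cie\'slak, Kokocki and O\.za\'nski \cite[Theorem~1]{cko2} for $M\in\{2,3,5,7,9\}$ and large $a$. Their argument extends to larger odd $M$ provided a certain matrix is invertible, which they observed numerically. Jeong and Said \cite{js} later reduced flows with logarithmic spiral symmetry to a transport equation on the circle, and in this framework gave a simple construction of the nonsymmetric spiral with two branches. The two-branch dynamics was studied further by Cho \cite{cho}.

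The purpose of this note is to give a short proof of the theorem of \cite{cko2}. The proof needs no restriction on $M$.

\begin{theorem}[The main result]\label{thm_main}
Let $M\geq2$, $n\in\{1,2\}$, $0<\varepsilon<\pi/(2M)$, and
\[
\oT\coloneqq\frac{n\pi}{M}\,(1,2,\ldots,M-1).
\]
There is $a_0>0$ such that, for each $a\geq a_0$, exactly one triple $(\Theta,g,\mu)\in\R^{M-1}\times\R^M\times\R$ satisfies \eqref{system}--\eqref{lambda} and
\begin{equation}\label{ball}
|\Theta-\oT|\leq\varepsilon .
\end{equation}
Its angles satisfy \eqref{order} and its weights are positive, so the spiral \eqref{spirals} gives a weak solution of the Euler equations. Moreover, $\Theta=\oT+O(a^{-1})$ and $g_k/g_0=1+O(a^{-1})$ as $a\to\infty$.
\end{theorem}

For $n=2$ the solution is Alexander's spiral. For $n=1$ it is nonsymmetric, because $2\pi-\theta_{M-1}>\pi$.

\begin{remark}
The statement in \cite{cko2} puts no upper bound on $\varepsilon$. Existence for every $\varepsilon>0$ follows at once from Theorem~\ref{thm_main}. Uniqueness has to be understood for small $\varepsilon$, since a large ball \eqref{ball} contains the solutions for both $n=1$ and $n=2$.
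\end{remark}

\begin{remark}
To our knowledge, the case $n=1$ of Theorem~\ref{thm_main} is new for even $M\geq4$, and was known only conditionally for odd $M\geq11$. Even $M\geq4$ are ruled out in \cite[Section~4.3]{cko2}, but the argument there covers only limit angles at which the denominator in Cramer's rule stays away from zero. For such $M$ and $n=1$ that denominator tends to zero at $\oT$. The obstruction is thus one of method, and the spirals do exist.
\end{remark}

The difficulty in \eqref{system} is that the matrix $\A$ is full and complex, while $g$ must be real. In \cite{cko2} the ratios $g_k/g_0$ are found by Cramer's rule, and their imaginary parts are made to vanish by the Implicit Function Theorem at $a=\infty$. The Jacobian is checked for each $M$ through its eigenvalues. Then $g_0$ and $\mu$ are determined using asymptotic expansions and the transcendence of $\pi$.

We keep the outline of \cite{cko2}: the angles $\oT$, the perturbation from $a=\infty$, and the choice of $g_0$ and $\mu$ at the end. The new point is that we do not solve for $g$. We first transform \eqref{system} into relations between neighbouring branches, see \eqref{neigh} below. At $a=\infty$ their real parts say that the weights are equal, and their imaginary parts say that the gaps between the angles have equal cotangents. The transformation is an instance of the classical fact that the Green's matrix of an ordinary differential operator has a banded inverse. A Green's function on the circle underlies the approach of \cite{js}, and the related fact that $w^*$ is a constant multiple of a power of $z$ between two consecutive branches is noted in \cite{cko1}.

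\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

We set $\theta_M\coloneqq2\pi$, $g_M\coloneqq g_0$, and
\[
d_k\coloneqq\theta_{k+1}-\theta_k\quad(k=0,\ldots,M-1),\qquad
q(d)\coloneqq\coth(Ad/2),\qquad \alpha\coloneqq n\pi/M .
\]
Since $\re A<0$, the function $q$ is defined for all $d>0$, and $\sinh(\pi A)\neq0$. The gaps of $\oT$ are $\overline d_0=\ldots=\overline d_{M-2}=\alpha$ and $\overline d_{M-1}=\alpha+(2-n)\pi$. If \eqref{ball} holds, then the numbers $\delta_k\coloneqq d_k-\overline d_k$ satisfy
\begin{equation}\label{delta}
|\delta_k|\leq2\varepsilon<\frac{\pi}{M},\qquad\sum_{k=0}^{M-1}\delta_k=0 .
\end{equation}
In particular all $d_k$ are positive, which is \eqref{order}.

\noindent\texttt{Step 1.} We treat $\lambda\in\C$ as an unknown in place of $\mu$. Since $(a-i)(1-ai)=-i(1+a^2)$, formula \eqref{lambda} is a bijection from $\mu\in\R$ onto the line
\begin{equation}\label{line}
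\re\big((a-i)\lambda\big)=-\frac{1+a^2}{2a}.
\end{equation}
We show in Lemma~\ref{lem_neigh} that \eqref{system} is equivalent to
\begin{equation}\label{neigh}
(g_k+g_{k+1})\,q(d_k)+g_{k+1}-g_k=2\lambda\qquad\text{for }k=0,\ldots,M-1 .
\end{equation}
Thus we have to solve \eqref{neigh} together with \eqref{line}. Every solution has $\lambda\neq0$, and so $g\neq0$.

\noindent\texttt{Step 2.} The relations \eqref{neigh} are homogeneous in $(g,\lambda)$. We show in Proposition~\ref{prop_branch} that, for large $a$, their solutions with $g\neq0$ and \eqref{ball} are exactly
\[
\big(\Theta(a),\,\rho\,g(a),\,\rho\,\lambda(a)\big),\qquad\rho\in\R\setminus\{0\},
\]
where $g_0(a)=1$, $g_k(a)=1+O(a^{-1})$ and $\Theta(a)=\oT+O(a^{-1})$. In particular all $g_k(a)$ are positive for large $a$.

\noindent\texttt{Step 3.} It remains to choose $\rho$. Writing $x\coloneqq2ad/(1+a^2)$, we have
\[
q(d)=-\coth\frac{x+iax}{2}=-\frac{\sinh x-i\sin(ax)}{\cosh x-\cos(ax)} .
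\]
As $a\sinh x>ax>\sin(ax)$, it follows that
\begin{equation}\label{sign}
\re\big((a-i)q(d)\big)=-\frac{a\sinh x-\sin(ax)}{\cosh x-\cos(ax)}<0\qquad\text{for all }a,d>0 .
\end{equation}
(This sign is of the same nature as the monotonicity of the circulation found in \cite{js}.) When we sum \eqref{neigh} over $k$, the differences $g_{k+1}-g_k$ cancel, and so
\[
2M\re\big((a-i)\lambda(a)\big)=\sum_{k=0}^{M-1}\big(g_k(a)+g_{k+1}(a)\big)\re\big((a-i)q(d_k)\big)<0 .
\]
Hence $\rho\lambda(a)$ lies on the line \eqref{line} for exactly one real $\rho$, and this $\rho$ is positive. This proves the theorem.\hfill$\square$

The claim of Step~1 is verified in Section~\ref{sec_neigh}, and that of Step~2 in Section~\ref{sec_limit}.

\section{The relations between neighbouring branches}\label{sec_neigh}

\begin{lemma}\label{lem_neigh}
Let $a>0$, $g\in\R^M$, $\lambda\in\C$, and let $\Theta$ satisfy \eqref{order}. Then \eqref{system} holds if and only if \eqref{neigh} does.
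\end{lemma}

\begin{proof}
Let $u_m\coloneqq\sum_k\A_{mk}g_k/\sinh(\pi A)$ and $u_M\coloneqq u_0$, so that \eqref{system} reads $u_m=\lambda$ for all $m$. Since $\cosh(\pi A)\pm\sinh(\pi A)=\ee^{\pm\pi A}$, both $\ee^{A\theta_m}(u_m+g_m)$ and $\ee^{A\theta_{m+1}}(u_{m+1}-g_{m+1})$ are equal to
\[
\frac{1}{\sinh(\pi A)}\left(\ee^{\pi A}\sum_{k=0}^{m}g_k\ee^{A\theta_k}+\ee^{-\pi A}\sum_{k=m+1}^{M-1}g_k\ee^{A\theta_k}\right).
\]
This includes $m=M-1$, where we use $\ee^{A\theta_M}\ee^{-\pi A}=\ee^{\pi A}$. Therefore
\begin{equation}\label{rec_u}
u_m+g_m=\ee^{Ad_m}(u_{m+1}-g_{m+1})\qquad\text{for }m=0,\ldots,M-1 .
\end{equation}
On the other hand, multiplying the $m$-th equation of \eqref{neigh} by $(\ee^{Ad_m}-1)/2\neq0$ turns it into
\begin{equation}\label{rec_l}
\lambda+g_m=\ee^{Ad_m}(\lambda-g_{m+1}).
\end{equation}
If all $u_m$ equal $\lambda$, then \eqref{rec_u} is \eqref{rec_l}. Conversely, if \eqref{rec_l} holds for all $m$, then subtracting it from \eqref{rec_u} gives $u_m-\lambda=\ee^{Ad_m}(u_{m+1}-\lambda)$. Going once around the circle we get $u_m-\lambda=\ee^{2\pi A}(u_m-\lambda)$, and $|\ee^{2\pi A}|<1$ forces $u_m=\lambda$.
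\end{proof}

\section{Solutions for large $a$}\label{sec_limit}

\begin{proposition}\label{prop_branch}
Let $M$, $n$, $\varepsilon$ be as in Theorem~\ref{thm_main}. For all large $a$, the relations \eqref{neigh} have a solution $(\Theta(a),g(a),\lambda(a))\in\R^{M-1}\times\R^M\times\C$ with
\[
g_0(a)=1,\qquad g_k(a)=1+O(a^{-1}),\qquad\Theta(a)=\oT+O(a^{-1}).
\]
Every solution $(\Theta,g,\lambda)$ with $g\in\R^M\setminus\{0\}$ and \eqref{ball} is obtained from it by multiplying $(g(a),\lambda(a))$ by a real number.
\end{proposition}

We treat separately the case $M=n=2$, in which the gaps $\overline d_k=\pi$ are poles of the cotangent.

\subsection{The case $n<M$}

Here $\pi/M\leq\alpha\leq\pi-\pi/M$. So, by \eqref{delta}, on the ball \eqref{ball} we have
\[
\alpha+\delta_k\in(0,\pi),\qquad d_k\equiv\alpha+\delta_k\pmod\pi .
\]
With $\beta\coloneqq1/a$ we have $q(d)=\coth\big(-id/(1+i\beta)\big)$. On this ball the functions $q(d_k)$ therefore extend smoothly across $\beta=0$, where they equal $i\cot(\alpha+\delta_k)$. At $\beta=0$ the real and imaginary parts of \eqref{neigh} are
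\begin{equation}\label{limit}
g_{k+1}-g_k=2\re\lambda,\qquad(g_k+g_{k+1})\cot(\alpha+\delta_k)=2\im\lambda .
\end{equation}

\emph{The limit system.} Suppose that \eqref{limit} holds, with $g\neq0$. Summing the first equation over $k$ gives $\re\lambda=0$, so all $g_k$ equal $g_0\neq0$. The second equation then shows that $\cot(\alpha+\delta_k)$ does not depend on $k$. The cotangent is injective on $(0,\pi)$, so the $\delta_k$ are equal, and they vanish because their sum does. Thus, up to scaling of $(g,\lambda)$, the only solution of \eqref{limit} is
\[
X\coloneqq\big(\oT,\,(1,\ldots,1),\,i\cot\alpha\big).
\]

\emph{Existence.} Fix $g_0=1$. Then \eqref{neigh} consists of $2M$ real equations in the $2M$ real unknowns $\Theta$, $g_1,\ldots,g_{M-1}$, $\re\lambda$, $\im\lambda$. Let $(\dot\Theta,\dot g,\dot\lambda)$, with $\dot g_0=0$, lie in the kernel of the linearization of \eqref{limit} at $X$. The first equation gives $\dot g_{k+1}-\dot g_k=2\re\dot\lambda$, so $\re\dot\lambda=0$ and $\dot g=0$ as before. The second now gives $\dot\delta_k=-\sin^2\alpha\,\im\dot\lambda$ for every $k$. Since $\sum_k\dot\delta_k=0$, we get $\im\dot\lambda=0$ and $\dot\delta_k=0$, that is, $\dot\Theta=0$. The linearization is thus invertible. By the Implicit Function Theorem there is a neighbourhood $V$ of $X$ in which, for small $\beta$, \eqref{neigh} has exactly one solution with $g_0=1$. This solution is smooth in $\beta$, so it equals $X+O(a^{-1})$. We call it $(\Theta(a),g(a),\lambda(a))$.

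\emph{Uniqueness.} If the last claim of the proposition fails, then along some sequence $a_j\to\infty$ there are solutions $(\Theta^j,g^j,\lambda^j)$ with \eqref{ball} and $|g^j|=1$ that are not of the stated form. By \eqref{neigh} the $\lambda^j$ are bounded, so a subsequence converges to a solution of \eqref{limit} with $|g|=1$. This limit is $X$ up to scaling. Along the subsequence, $(\Theta^j,g^j/g_0^j,\lambda^j/g_0^j)$ therefore converges to $X$ and eventually lies in $V$. It then equals $(\Theta(a_j),g(a_j),\lambda(a_j))$, a contradiction.\hfill$\square$

\subsection{The case $M=n=2$}

The choice $\theta_1=\pi$, $g_0=g_1=1$, $\lambda=q(\pi)$ solves \eqref{neigh} for every $a$. Consider any solution with $g\neq0$ and $\theta_1=\pi+\sigma$, where $|\sigma|\leq\varepsilon<\pi/4$. Subtracting the two equations \eqref{neigh} gives
\[
(g_0+g_1)D=2(g_1-g_0),\qquad\text{where}\quad
D\coloneqq q(\pi-\sigma)-q(\pi+\sigma)=\frac{2\sinh(A\sigma)}{\cosh(\pi A)-\cosh(A\sigma)} .
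\]
Since $g\neq0$, this shows that $g_0+g_1\neq0$, and so $D$ is real. If $\sigma=0$, then $D=0$ and $g_0=g_1$, and we have a multiple of the solution above.

It remains to show that $D\notin\R$ for $\sigma\neq0$ and large $a$. As $D$ is odd in $\sigma$, we may assume that $\sigma>0$. From $A=-2i-2/(a+i)$ we get $\cosh(\pi A)-1=2\pi^2a^{-2}(1+o(1))$ as $a\to\infty$. Hence
\[
\frac2D=\frac{\cosh(\pi A)-1}{\sinh(A\sigma)}-\tanh\frac{A\sigma}{2}
=\frac{2\pi^2i}{a^2\sin(2\sigma)}\,(1+o(1))+i\tan\sigma\,(1+o(1)).
\]
The errors are uniform in $\sigma\in(0,\varepsilon]$, because $z^{-1}\sinh z$ and $z^{-1}\tanh(z/2)$ are continuous and nonzero on the disc $|z|\leq\pi/2$. For large $a$ both terms on the right have positive imaginary part, so $D$ is not real.\hfill$\square$

\end{document}
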